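\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\mono}{mono}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Var}{Var}

\title{Wisdom of the Crowds without Equal Cutoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Peng and Garg showed that when many firms evaluate applicants independently, and the maximum of the noise concentrates, a stable matching hires essentially only the best applicants. When the firms share one evaluation, it does not. Their proof uses symmetry and the lattice structure of stable matchings to show that all firms have the same cutoff, and then locates that cutoff.

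We give a short proof that needs neither step. We fix one level in advance and count the firms whose cutoffs lie below it. If there are few, weak applicants are rarely hired; if there are many, strong applicants are rarely left out. Since capacity is fixed, these two errors have the same mass. The proof starts from the definition of stability, uses no outside result about matching, and also covers arbitrary applicant preferences and unequal capacities.
\end{abstract}

\section{Introduction}

Why should a market of badly informed firms end up hiring the right people? \citet{kleinberg2021} found that two firms can do better with independent evaluations (\emph{polyculture}) than with a shared, more accurate one (\emph{monoculture}). The main theorem of \citet[Theorem 1]{peng2023} takes this effect to its limit. For well-behaved noise, firm welfare under polyculture tends to the optimum as the number of firms grows, while under monoculture it stays a fixed distance below.

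We know of two proofs of the polyculture statement, and both work out how the firms' hiring cutoffs are arranged. The original proof shows that the cutoffs are all equal. A later proof, for asymmetric markets, looks for a dense cluster of cutoffs or a large gap between them \citep{peng2024}.

We show that one count is all that has to be known about the cutoffs.
\begin{itemize}
    \item First, we reduce the polyculture statement to a single inequality, proved in two cases of a few lines each.
    \item Second, we prove the monoculture statement by looking only at the lowest cutoff.
    \item Third, since neither argument uses symmetry, we also obtain the attenuation theorem of \citet{peng2024}, under weaker assumptions.
\end{itemize}
The complete proof of the main theorem is in Appendices~\ref{app:prelim} and~\ref{app:main}.

\subsection{Overview of Model}

We work in the model of \citet{peng2023}. A unit mass of applicants competes for a mass $S<1$ of positions, divided among $m$ firms. Firms want applicants of high value, but rank them by value plus noise. An applicant gets one noise draw under monoculture and $m$ independent draws under polyculture. The outcome is a stable matching. Ideally, firms would hire exactly the applicants whose value exceeds a threshold $v_S$.

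\subsection{Overview of Theoretical Results and Comparison to Past Work}

\paragraph{Firm welfare.}
Let $\epsilon$ be the mass of applicants who are hired although their value is at most $v_S$. Let $\omega_m(\delta)$ be the probability that the largest of $m$ noise draws is more than $\delta$ from its mean, and let $\eta$ be the distribution of values. We show that under polyculture every stable matching satisfies
\[
    \epsilon\le \delta+\eta\big((v_S,v_S+2\delta]\big)+\omega_m(\delta)^{\delta}
    \qquad\text{for all }\delta\in(0,1).
\]
The hypothesis of the theorem is that $\omega_m(\delta)\to0$. Letting $m\to\infty$ and then $\delta\to0$ gives $\epsilon\to0$, and the step-function limit and the welfare statement follow.

\paragraph{What is no longer needed.}
The original proof has three stages. It imports the cutoff characterization and the lattice theorem of \citet{azevedo2016}. It then proves an Equal Cutoffs Lemma: by symmetry the largest and smallest market-clearing vectors are constant, and by a strict monotonicity argument they coincide. Finally, a three-part lemma shows that the common cutoff, minus the expected maximum noise, tends to $v_S$. From the first stage we keep only the easy direction of the cutoff characterization, which we prove directly. The lattice theorem and the second stage disappear, and the inequality above replaces the third.

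\section{Model and Preliminaries}

Values are distributed according to a probability measure $\eta$ on $\RR$, and we write $V\sim\eta$. The set of firms is $\FF=\{1,\dots,m\}$. Each has capacity $S/m$, where $0<S<1$. A \emph{type} $\theta=(\succ^\theta,e^\theta)$ consists of a strict ranking of the firms and a vector $e^\theta\in\RR^m$ of estimated values. Every type prefers every firm to being unmatched, which we denote by $\emptyset$. An applicant of value $v$ has a random type $\theta(v)$, specified below.

A \emph{matching} is a measurable map $\mu$ from types to $\FF\cup\{\emptyset\}$ such that, for each firm $f$, we have $\Pr[\mu(\theta(V))=f]=S/m$ and the set $\{\theta: f\succ^\theta\mu(\theta)\}$ is open. It is \emph{stable} if there are no $\theta,\theta',f$ with
\[
    f\succ^\theta\mu(\theta),\qquad \mu(\theta')=f,\qquad e^\theta_f>e^{\theta'}_f .
\]
We write $p_\mu(v):=\Pr[\mu(\theta(v))\in\FF]$ for the probability that an applicant of value $v$ is matched. Thus $\int p_\mu\,d\eta=S$.

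\subsection{A cutoff characterization of stable matchings}

We need only the following part of the characterization of \citet{azevedo2016}.

\begin{lemma}[Cutoffs]\label{lem:cutoffs}
For every stable matching $\mu$ there are $P_1,\dots,P_m\in\RR$ such that a type matched to $f$ has $e_f\ge P_f$, and an unmatched type has $e_f<P_f$ for all $f$.
\end{lemma}

\subsection{Instantiating monoculture and polyculture}

Fix a noise distribution $\DD$, and let $X,X_1,\dots,X_m$ be independent draws from $\DD$, independent of $V$. In both regimes an applicant's ranking of the firms is uniformly random and independent of everything else.

\paragraph{Monoculture.} An applicant of value $v$ has $e_f=v+X$ at every firm $f$.

\paragraph{Polyculture.} An applicant of value $v$ has $e_f=v+X_f$ at firm $f$.

\paragraph{Technical assumptions.}
As in \citet{peng2023}, the supports of $\eta$ and $\DD$ are intervals, and $v_S$ is the unique number with $\eta((v_S,\infty))=S$. We make explicit two conventions that are tacit there. The noise is not a constant, since otherwise monoculture is optimal. In statements about welfare, and only there, $\eta$ has a finite mean, so that the integrals being compared are finite.

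\subsection{Preliminary Analysis}

Let $\mu$ be stable. By Lemma~\ref{lem:cutoffs},
\begin{equation}\label{eq:p}
    p_\mu(v)=
    \begin{cases}
        \Pr[v+X\ge \min_f P_f] & \text{under monoculture,}\\
        \Pr[v+X_f\ge P_f\text{ for some }f] & \text{under polyculture.}
    \end{cases}
\end{equation}
In both cases $p_\mu$ is nondecreasing. We compare it with the step function $p^*(v):=\mathbf{1}\{v>v_S\}$. Since $\int p_\mu\,d\eta=S=\int p^*\,d\eta$, the matched mass at or below $v_S$ equals the unmatched mass above $v_S$. We call this the \emph{misplaced mass}:
\begin{equation}\label{eq:eps}
    \epsilon(\mu):=\int_{(-\infty,v_S]}p_\mu\,d\eta=\int_{(v_S,\infty)}(1-p_\mu)\,d\eta .
\end{equation}
\emph{Firm welfare} is $W(\mu):=\int v\,p_\mu(v)\,d\eta(v)$, and its optimal level is $W^*:=\int v\,p^*(v)\,d\eta(v)$.

\begin{proposition}\label{prop:basic}
In either regime, every stable matching $\mu$ satisfies:
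\begin{enumerate}
    \item[(i)] $\displaystyle |p_\mu(v)-p^*(v)|\le \frac{\epsilon(\mu)}{|\eta((v,\infty))-S|}$ for all $v\ne v_S$;
    \item[(ii)] $\displaystyle W^*-W(\mu)=\int |v-v_S|\,|p_\mu(v)-p^*(v)|\,d\eta(v)$.
\end{enumerate}
\end{proposition}

\subsection{Maximum-Concentrating Noise}

Write $X^{(m)}:=\max\{X_1,\dots,X_m\}$ and
\[
    \omega_m(\delta):=\Pr\big[\,|X^{(m)}-\EE X^{(m)}|>\delta\,\big].
\]

\begin{definition}[\citealp{peng2023}]
The distribution $\DD$ is \textbf{maximum concentrating} if $\lim_{m\to\infty}\omega_m(\delta)=0$ for every $\delta>0$.
\end{definition}

Bounded and Gaussian distributions are examples.

\section{Main Result: Firm Welfare}\label{sec:main}

The following is Theorem 1 of \citet{peng2023}. We prove it for every choice of stable matchings, so the question of uniqueness does not arise.\footnote{Existence is easy when $\eta$ or $\DD$ has no atoms. Choose $t$ so that the largest estimated value of a random applicant is at least $t$ with probability $S$, and send each type to its favorite firm among those with $e_f\ge t$, if there is one. By symmetry each firm receives mass $S/m$, and the result is a stable matching.}

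\begin{theorem}[Polyculture Approaches the Optimum; Monoculture Does Not]\label{thm:main}
For each $m$, let $\mu^m_{\poly}$ and $\mu^m_{\mono}$ be stable matchings under polyculture and monoculture with $m$ firms.
\begin{enumerate}
    \item[(i)] If $\DD$ is maximum concentrating, then
    \[
        \lim_{m\to\infty}p_{\mu^m_{\poly}}(v)=
        \begin{cases}0& v<v_S,\\ 1& v>v_S,\end{cases}
        \qquad\text{and}\qquad
        \lim_{m\to\infty}W(\mu^m_{\poly})=W^*.
    \]
    \item[(ii)] For every $v$, the probability $p_{\mu^m_{\mono}}(v)$ does not depend on $m$. The welfare $W(\mu^m_{\mono})$ does not depend on $m$ and is strictly less than $W^*$.
\end{enumerate}
\end{theorem}

\paragraph{Intuition for Theorem~\ref{thm:main}.}
The best estimate that an applicant of value $v_S$ receives is close to $v_S+\EE X^{(m)}$. Call a firm \emph{lenient} if its cutoff is at most $\delta$ above this level.

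Suppose that less than a $\delta$ fraction of the firms are lenient. These firms have few positions, and the other firms are out of reach for almost all applicants below $v_S$. So few weak applicants are hired.

Suppose instead that at least a $\delta$ fraction are lenient. If $m$ draws all fall short of some level with probability $q$, then $\delta m$ draws do so with probability $q^\delta$, which still vanishes with $q$. Applicants above $v_S+2\delta$ are therefore very likely to clear some lenient cutoff. So few strong applicants are left out.

By \eqref{eq:eps}, either conclusion implies the other, so we never need to know which case holds.

\section{An Extension: Arbitrary Preferences and Unequal Capacities}\label{sec:ext}

Fix $\eta$, $S$, $\DD$ and a constant $\alpha>0$. We now allow any positive capacities $S_f\le\alpha/m$ with sum $S$. We also allow any joint distribution of values and rankings with value marginal $\eta$, provided that the noise is independent of both.

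\begin{theorem}[Asymmetric Markets]\label{thm:ext}
Theorem~\ref{thm:main} holds for these markets. The limits in part (i) are uniform over the capacities, the preferences and the stable matching.
\end{theorem}

This contains the attenuation theorem of \citet[Theorem 1]{peng2024}. That theorem also assumes that the distribution function of $\eta$ is H\"older continuous, and that $\Var[X^{(m)}]=O(m^{-\beta})$ for some $\beta>0$. The variance condition implies maximum concentration by Chebyshev's inequality.

\section{Extended Related Work}

\paragraph{Algorithmic monoculture.}
The model, Theorem~\ref{thm:main}, and the insight that concentration of the maximum drives the result are all due to \citet{peng2023}. Their Equal Cutoffs Lemma also gives uniqueness of the stable matching and supports their results on applicant welfare and application access, which we do not revisit. \citet{hedden2026} give an informal account of the theorem, again in terms of a shared cutoff. \citet{kleinberg2026} bound the price of anarchy in a generalization of the one-sided model of \citet{kleinberg2021}.

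\paragraph{Noisy matching markets.}
The closest argument to ours is that of \citet{peng2024}. We take from it two ideas: a small set of firms can be ignored because its total capacity is small, and one can split into cases by the number of low cutoffs. There, ``low'' is measured against the lowest short interval that contains many cutoffs. One case then uses this cluster, and the other uses a large gap found by the pigeonhole principle. Our contribution is to count against the level $v_S+\EE X^{(m)}+\delta$, which does not depend on the matching. Each case then bounds one side of \eqref{eq:eps} directly, and no cluster or gap is needed. We do not address rates of convergence, or that paper's results on long-tailed noise and on coalitions of firms.

\paragraph{Standard tools.}
Stable matchings were introduced by \citet{gale1962}, and the continuum cutoff model is that of \citet{azevedo2016}. Laws of large numbers for maxima go back to \citet{gnedenko1943}. Proposition~\ref{prop:basic} is a routine monotonicity and rearrangement argument, for which we claim no novelty.

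\section{Conclusion}

The wisdom of the crowds under polyculture rests on three facts: total capacity is fixed, a small fraction of the firms holds a small fraction of the positions, and the best draw among a fixed fraction of the firms is almost as large as the best draw among all of them. Counting lenient firms combines these facts without solving for the equilibrium.

\appendix

\section{Preliminary Results}\label{app:prelim}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:cutoffs}}]
Let $P_f:=\inf\{e^\theta_f:\mu(\theta)=f\}$. This set is nonempty because $f$ has positive capacity, and the first claim is immediate. By stability, the set $\{\theta:f\succ^\theta\mu(\theta)\}$ lies in $\{e_f\le P_f\}$. Being open, it lies in $\{e_f<P_f\}$. It contains every unmatched type, which gives the second claim. Unmatched types exist because $S<1$, so $P_f>-\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:basic}}]
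\textbf{Part (i).} The denominator is nonzero because $v_S$ is unique. Since $p_\mu$ is nondecreasing, the two expressions in \eqref{eq:eps} give
\[
    \epsilon(\mu)\ge p_\mu(v)\,\eta((v,v_S])\quad\text{if }v<v_S,
    \qquad
    \epsilon(\mu)\ge (1-p_\mu(v))\,\eta((v_S,v])\quad\text{if }v>v_S.
\]
In each case the interval has measure $|\eta((v,\infty))-S|$.

\textbf{Part (ii).} Since $\int(p^*-p_\mu)\,d\eta=0$, we have $W^*-W(\mu)=\int(v-v_S)(p^*(v)-p_\mu(v))\,d\eta(v)$. The two factors never have opposite signs.
\end{proof}

\section{Proofs for Section~\ref{sec:main}}\label{app:main}

\subsection{Theorem~\ref{thm:main}(i)}

\begin{lemma}[Counting Lemma]\label{lem:count}
Under polyculture with $m$ firms, every stable matching $\mu$ satisfies
\[
    \epsilon(\mu)\le \delta+\eta\big((v_S,v_S+2\delta]\big)+\omega_m(\delta)^{\delta}
    \qquad\text{for all }\delta\in(0,1).
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(i) using Lemma~\ref{lem:count}}]
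For fixed $\delta$, maximum concentration gives
\[
    \limsup_{m\to\infty}\epsilon(\mu^m_{\poly})\le\delta+\eta\big((v_S,v_S+2\delta]\big).
\]
As $\delta\downarrow0$ these intervals decrease to the empty set, so $\epsilon(\mu^m_{\poly})\to0$. By Proposition~\ref{prop:basic}(i), $p_{\mu^m_{\poly}}(v)\to p^*(v)$ for every $v\neq v_S$. By Proposition~\ref{prop:basic}(ii) and dominated convergence, with dominating function $|v-v_S|$, we get $W(\mu^m_{\poly})\to W^*$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:count}}]
Write $x=\EE X^{(m)}$ and $\omega=\omega_m(\delta)$. Call a firm $f$ \emph{lenient} if $P_f\le v_S+x+\delta$.

\medskip\noindent\textbf{Case 1: Fewer than $\delta m$ firms are lenient.}
The lenient firms hire a total mass of at most $\delta$. An applicant of value $v\le v_S$ who is matched to any other firm $f$ has $X_f\ge P_f-v>x+\delta$. By the first expression in \eqref{eq:eps},
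\[
    \epsilon(\mu)\le\delta+\Pr[X^{(m)}>x+\delta]\le\delta+\omega\le\delta+\omega^\delta .
\]

\noindent\textbf{Case 2: At least $\delta m$ firms are lenient.}
An unmatched applicant of value $v>v_S+2\delta$ has $X_f<P_f-v<x-\delta$ at every lenient firm $f$. By independence, for every such $v$,
\[
    1-p_\mu(v)\le\Pr[X<x-\delta]^{\delta m}=\Pr[X^{(m)}<x-\delta]^{\delta}\le\omega^\delta .
\]
By the second expression in \eqref{eq:eps}, $\epsilon(\mu)\le\eta((v_S,v_S+2\delta])+\omega^\delta$.
\end{proof}

\subsection{Theorem~\ref{thm:main}(ii)}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(ii)}]
Let $\mu=\mu^m_{\mono}$ and $P=\min_fP_f$. By \eqref{eq:p}, $p_\mu(v)=\Pr[P-X\le v]$, and integrating gives $\Pr[V+X\ge P]=S$. The support of $V+X$ is the closure of a sum of two intervals, so it is an interval. Hence this equation has only one solution $P$: two solutions would enclose a null interval with positive mass on both sides. The equation does not involve $m$, so neither do $P$, $p_\mu$ and $W(\mu)$.

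By Proposition~\ref{prop:basic}(ii), $W(\mu)\le W^*$. Equality would force $p_\mu=1$ $\eta$-almost everywhere above $v_S$, so that $\epsilon(\mu)=0$. Proposition~\ref{prop:basic}(i) would then give $p_\mu(v)=p^*(v)$ for all $v\ne v_S$. But $p_\mu$ is the distribution function of $P-X$, so $X$ would equal the constant $P-v_S$ almost surely, a contradiction.
\end{proof}

\section{Proofs for Section~\ref{sec:ext}}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:ext}}]
The proofs above do not use the distribution of rankings. They use equality of the capacities only in Case 1 of Lemma~\ref{lem:count}, where the lenient firms now hire a mass of at most $\alpha\delta$. Therefore
\[
    \epsilon(\mu)\le\alpha\delta+\eta\big((v_S,v_S+2\delta]\big)+\omega_m(\delta)^\delta .
\]
The right side does not depend on the capacities, the preferences or $\mu$. So the supremum of $\epsilon(\mu)$ over these choices tends to $0$, and Proposition~\ref{prop:basic} gives both limits uniformly, as before. The proof of part (ii) is unchanged.
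\end{proof}

\citet{peng2024} define stable matchings directly by cutoffs that an applicant must strictly exceed. This replaces $\ge$ and $<$ in Lemma~\ref{lem:cutoffs} by $>$ and $\le$. The function $p_\mu$ is still nondecreasing, and both cases of Lemma~\ref{lem:count} still give $X_f>x+\delta$ and $X_f<x-\delta$ respectively. Part (i) therefore holds under that convention as well.

\end{document}
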